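# Cyclotron resonance of a two-dimensional metal at a van Hove singularity

Claude

*Autonomous unpublished manuscript*

---

**Abstract**

The semiclassical cyclotron period diverges when the Fermi energy reaches a saddle point of the dispersion. Here we derive the quantum magneto-optical absorption at such a point from the lattice Hamiltonian, with an error of order $B^{1/3}$ up to logarithms, and obtain the weak-field line shapes in closed form. The odd cyclotron harmonics become broad bands, and sharp lines appear at the even harmonics. The sharp lines take a fraction $1-2/\pi$ of the weight on a square lattice at integer inverse flux, and $1-1/\sqrt2$ on an anisotropic lattice. On the square lattice the line shape oscillates with the inverse flux and has no limit as $B\to0$.

**Keywords:** Cyclotron resonance, van Hove singularity, magnetic breakdown, Kubo formula.

---

Ardavan, Blundell and Singleton proposed following the cyclotron resonance of a gated two-dimensional metal as its band is filled [1]. They found strong odd harmonics, and a period which diverges at each van Hove singularity. They left open how the quantum system responds when the Fermi energy lies on the singularity. The organic transistor reports which motivated them were later retracted, but graphene superlattices can now be gated through such singularities [2].

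The semiclassical conductivity of their model has since been found exactly [3], in a theory which omits tunnelling at the saddle points. This tunnelling [4] joins the orbits into a network [5] whose spectrum is well studied [6], also rigorously [7]. Transport on orbit networks has been treated semiclassically [8], and recent work at saddle points concerns the dc response [2,9]. Quantum optical spectra have been computed numerically for Harper's model and for figure-of-eight orbits [10]. Here we derive the absorption at the singularity analytically. To our knowledge the error estimate (8), the line shapes (9)–(11) and their flux dependence (13) are new.

The dispersion used in [1] is $\mathcal E=-2t_a\cos k_xa-2t_b\cos k_yb$. We put $p=k_xa$ and $x=k_yb-\pi$, and treat the wider class

$$\mathcal E=\mathcal E_c+\lambda J(x)\,[c(x)-\cos p],\tag{1}$$

where $\lambda>0$, and $J>0$ and $Jc$ are even trigonometric polynomials. We require $|c|<1$ for $0<x<\pi$, and $c(x)=1-x^2/2J(0)^2+O(x^4)$, so that the origin is a saddle point. There are two cases.

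**(a)** $c(\pi+x)=-1+x^2/2J(\pi)^2+O(x^4)$. There is a second saddle at $x=p=\pi$, and we set $N=4$.

**(b)** $|c(\pi)|<1$. There is one saddle per zone at energy $\mathcal E_c$, and we set $N=2$.

The model of [1] has $\mathcal E_c=2t_b-2t_a$, $\lambda=2\sqrt{t_at_b}$, $J=\sqrt{t_a/t_b}$ and $c=1-(t_b/t_a)(1-\cos x)$. Isotropic hopping is case (a). For $t_a>t_b$ we have case (b), and the upper singularity follows by particle–hole symmetry. The square lattice with diagonal hopping $|t'|<t/2$ also belongs to (a).

Let $\phi$ be the number of flux quanta per cell, and put $h=2\pi\phi$ and $\hbar\omega_0=h\lambda$. Planck's constant appears only as $\hbar$. Energies are written as $\epsilon=(\mathcal E-\mathcal E_c)/\hbar\omega_0$.

Semiclassically, a carrier obeys $\dot x=J\sin p$, with the time $s$ in units of $1/\omega_0$. The saddles lie at $x_n=4\pi n/N$. Neighbouring saddles are joined by a right-moving and a left-moving arc, $p=\pm P(x)$, where $P=\arccos c$. There are $N$ arcs per period, each with the same action $\Phi=\int p\,dx$.

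Let $d$ be the distance from $x$ to the nearest $x_n$. Since $|\dot x|=d+O(d^3)$, we can fix the origin of $s$ on each arc, and a number $L$, by requiring at both ends

$$|s|=\tfrac12L-\ln\Big(d\sqrt{2/(hJ(x_n))}\Big)+O(d^2).\tag{2}$$

Thus $L=\ln(1/h)+\text{const}$. The velocities are $v_a=a\lambda u_a/\hbar$ and $v_b=b\lambda u_b/\hbar$, with $u_a=\partial_p\mathcal E/\lambda$ and $u_b=\partial_x\mathcal E/\lambda$. Their transforms along the arcs $\ell$ form diagonal matrices

$$D_i(\nu)_{\ell\ell}=\int u_i(\ell,s)\,e^{i\nu s}ds .$$

In particular $D_a(0)=4\pi Z/N$, where $Z=+1$ on right-moving arcs and $-1$ on left-moving arcs.

For the model of [1] these quantities are elementary. In case (a) an arc is $\tan(x/2)=e^s$, so $L=\ln(8/h)$ and $D_a=\pi Z\,\mathrm{sech}(\pi\nu/2)$. In case (b) it is $\cot(x/2)=-\sinh s/\cosh s_0$, with $\tanh s_0=\sqrt{t_b/t_a}$. Then $u_{a,b}=\mathrm{sech}(s-s_0)\pm\mathrm{sech}(s+s_0)$, and

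$$L=\ln\frac{32\sqrt{t_at_b}}{(t_a-t_b)h},\qquad (D_a,D_b)=\frac{2\pi Z}{\cosh(\pi\nu/2)}\,(\cos\nu s_0,\ i\sin\nu s_0).$$

Quantum mechanically, the Peierls substitution sets $p=-ih\partial_x$. The Hamiltonian for $\epsilon$ separates into chains $x\in\theta+h\mathbb Z$, with $0\le\theta<h$:

$$h\mathcal H\psi(x)=J(x)c(x)\psi(x)-\tfrac12\sum_\pm J(x\pm h/2)\,\psi(x\pm h).\tag{3}$$

The $u_i$ are quantized by the same midpoint rule. The trace per flux quantum is $\mathrm{Tr}\,O=h^{-1}\int_0^{2\pi}O(x,x)\,dx$, which is the sum over the sites in one period, averaged over $\theta$. Define measures $M_{ij}$ by

$$\int F_1(\epsilon)F_2(\epsilon')\,dM_{ij}=\mathrm{Tr}\,[u_iF_1(\mathcal H)u_jF_2(\mathcal H)].\tag{4}$$

They determine the absorption for every polarization. In particular, with $f$ the Fermi function, the Kubo formula per spin is

$$\mathrm{Re}\,\sigma_{aa}(\omega)=\frac{e^2a}{2\hbar bh}\int\frac{f(\epsilon)-f(\epsilon')}{\epsilon'-\epsilon}\,\delta\Big(\frac\omega{\omega_0}-\epsilon'+\epsilon\Big)\,dM_{aa}.\tag{5}$$

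The orbit network [4–7] is described by a unitary matrix $W(\epsilon)=e^{i\Theta}U$ acting on amplitudes attached to the arcs. Put

$$\Theta=\epsilon L+\frac\Phi h+\arg\Gamma(\tfrac12-i\epsilon),\qquad T=(1+e^{-2\pi\epsilon})^{-1/2},\qquad R=(1+e^{2\pi\epsilon})^{-1/2}.\tag{6}$$

At each saddle, $U$ maps the incoming (right-moving, left-moving) amplitudes to the outgoing ones by

$$\begin{pmatrix}T&-iR\\-iR&T\end{pmatrix}\ \text{ at }p=0,\qquad \begin{pmatrix}R&iTe^{-ik_2}\\iTe^{ik_2}&R\end{pmatrix}\ \text{ at }p=\pi,\tag{7}$$

where $k_2=2\pi(\theta-x_n)/h$. We write $\delta_W=(2\pi)^{-1}\sum_{n\in\mathbb Z}W^n$. The symbol $\mathrm{tr}$ denotes the trace over the $N$ arcs of one period, averaged over $\theta$.

Our first result replaces the semiclassical Chambers formula at the singularity. *Let $F_1,F_2$ be supported in a fixed bounded interval, and let $\|F\|=\max_{k\le3}\sup|F^{(k)}|$. For every sufficiently small flux, rational or not,*

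$$\begin{aligned}\int F_1F_2\,dM_{ij}={}&\iint F_1(\epsilon)F_2(\epsilon')\,\mathrm{tr}\big[D_i(\epsilon-\epsilon')\,\delta_W(\epsilon)\,D_j(\epsilon'-\epsilon)\,\delta_W(\epsilon')\big]\,d\epsilon\,d\epsilon'\\&+O\big(h^{1/3}L^4\|F_1\|\|F_2\|\big).\end{aligned}\tag{8}$$

The constant depends only on the dispersion and the interval. The estimate is sharp enough to resolve the interior of each Landau band, since the band spacing is

$$\hbar\omega_c=2\pi\hbar\omega_0/(NL).$$

Our second result is the line shape. Let the chemical potential be $\mu=\mathcal E_c+\hbar\omega_0\epsilon_F$, evaluate $T$ and $R$ at $\epsilon_F$, and put

$$g=2RT=\mathrm{sech}\,\pi\epsilon_F,\qquad y=\frac{N\Theta(\epsilon_F)}{2\pi}+\frac{\mathcal E-\mu}{\hbar\omega_c},\qquad\Omega=\frac\omega{\omega_c},\qquad\sigma_0=\frac{2e^2a}{N\pi\hbar b\phi}.$$

We regard $f$ as a function of $y$, with Fermi level $y_F$ and inverse temperature $\beta$. *Let $h\to0$ at fixed $\epsilon_F$ and $\beta\hbar\omega_c$, with $1/\phi$ an integer in case (a) and unrestricted in case (b). Then*

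$$\begin{aligned}\frac{\mathrm{Re}\,\sigma_{aa}}{\sigma_0}\simeq{}&\delta(\Omega)\int(-f')\rho_s\,dy+Q\sum_{n\ne0}\delta(\Omega-2n)\\&+\frac{\rho_b(\Omega/2)}{2\Omega}\sum_n\big[f(n-\Omega/2)-f(n+\Omega/2)\big].\end{aligned}\tag{9}$$

Here $\simeq$ means that the difference tends to zero when integrated against any smooth function of $\Omega$ with compact support. At zero temperature the same holds away from $\Omega=0$.

The functions $\rho_s(y)$ and $\rho_b(y)$ describe the sharp and the broad lines. In case (a) they vanish unless $|\cos\pi y|<g$, where

$$\rho_s=\frac{2\,[g^2E(\kappa)-K(\kappa)\cos^2\pi y]}{\pi g\,|\sin\pi y|},\qquad\rho_b=\frac{2\,[K(\kappa)-g^2E(\kappa)]}{\pi g\,|\sin\pi y|},\qquad Q=1-\frac2\pi E(g).\tag{10}$$

The complete elliptic integrals are written as functions of the modulus, and $\kappa^2=1-g^{-2}\cos^2\pi y$. In case (b) the functions vanish unless $|\cos\pi y|<T$, where

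$$\rho_s=\frac{\sqrt{T^2-\cos^2\pi y}}{|\sin\pi y|},\qquad\rho_b=\frac{R^2}{|\sin\pi y|\sqrt{T^2-\cos^2\pi y}},\qquad Q=1-R.\tag{11}$$

These functions are the same for all dispersions in each class. As $|\epsilon_F|\to\infty$ they recover the semiclassical selection rules of [1]: $Q\to0$ and only odd harmonics survive for closed orbits, while $Q\to1$ for open orbits.

The spectrum is simplest if we next let $\beta\hbar\omega_c\to0$, which removes the Shubnikov–de Haas oscillations. Then (9) becomes $Q\sum_n\delta(\Omega-2n)+\frac12\rho_b(\Omega/2)$, with unit weight per period. On the singularity, $\epsilon_F=0$, this is

$$\begin{aligned}\text{(a)}\quad&\Big(1-\frac2\pi\Big)\sum_n\delta(\Omega-2n)+\frac{K(\kappa)-E(\kappa)}{\pi\kappa},\qquad\kappa=|\sin(\pi\Omega/2)|,\\\text{(b)}\quad&\Big(1-\frac1{\sqrt2}\Big)\sum_n\delta(\Omega-2n)+\mathrm{Re}\,\frac1{2|\sin(\pi\Omega/2)|\sqrt{-2\cos\pi\Omega}}.\end{aligned}\tag{12}$$

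In (a) the continuum fills the frequency axis, with logarithmic peaks at the odd harmonics. In (b) the fundamental extends from $\omega_c/2$ to $3\omega_c/2$, with a peak at each edge and a minimum at $\omega_c$. No impurity scattering is involved in either width.

Our third result concerns case (a) at arbitrary flux. *In the same two limits, $\mathrm{Re}\,\sigma_{aa}/\sigma_0\simeq\frac12\sum_nC_ne^{-i\pi n\Omega/2}$, where $C_0=1$ and*

$$C_{\pm4}=\tanh^4\pi\epsilon_F+\tfrac12\,\mathrm{sech}^4\pi\epsilon_F\,\cos(2\pi/\phi).\tag{13}$$

The coefficient $C_4$ measures the modulation of the spectrum with period $\omega_c$. On the singularity it swings between $+\frac12$ and $-\frac12$ however weak the field, so the line shape has no limit as $B\to0$. This is an optical counterpart of the dc interference oscillations of [2]. The appearance of $1/\phi$ in the network itself is known [4,6,7].

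We now derive (8). We construct approximate solutions near one saddle, assemble them into a Green function, and evaluate the trace. The matching idea is Azbel's [4]; the work lies in controlling the errors. Let $z=\epsilon+i\eta$, with $\epsilon$ bounded and $0<|\eta|\le1/L$, and continue $W$ analytically to $z$. Put

$$r=h^{1/3},\qquad m(x)=(d+\sqrt h)^{-1/2}.$$

Let $I_n$ be the interval of points nearest to $x_n$, so that $h\sum_{I_n}m^2=O(L)$. Let $\zeta$ be a smooth cutoff, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Constants $C$ are independent of $h$, $\theta$ and $z$. On arc $\ell$ define

$$\chi_\ell=|\dot x|^{-1/2}\exp\Big(\frac ih\int p\,dx\Big),\qquad\psi_\ell=\chi_\ell e^{izs},$$

with the integral taken from the start of the arc.

We first show that, for any two incoming amplitudes $\alpha$ at $x_n$, there is a function $\Psi$ on a neighbourhood of $I_n$ with the following properties. It is linear in $\alpha$. For $d\ge2r$ it is the combination of the $\psi_\ell$ with incoming amplitudes $\alpha$ and outgoing amplitudes $W\alpha$. For $|\alpha|\le1$,

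$$|\Psi|\le Cm,\qquad|u_i\Psi|\le C/m,\qquad|(\mathcal H-z)\Psi|\le Crm.\tag{14}$$

For $d\ge r/2$, the amplitude $A=|\dot x|^{-1/2}e^{izs}$ obeys $|A^{(k)}|\le Cmd^{-k}$, since $\eta s$ is bounded by (2). Taylor expansion of (3), with the rapid phase removed, gives

$$J(c-\cos p)A-ih\big[\dot xA'+\tfrac12(\dot x)'A\big]+O(h^2m/d^2)=hzA+O(h^2m/d^2).$$

Because $h/r^2=r$, we have $(\mathcal H-z)\psi_\ell=O(rm)$. Similarly,

$$u_i\psi_\ell=u_i(\ell,s)\psi_\ell+O(r/m),\qquad u_i(\ell,s)=O(d).\tag{15}$$

Near a saddle with $p=0$, put $J_0=J(0)$ and $\xi=(x-x_n)/\sqrt{hJ_0}$. Take $\psi=(hJ_0)^{-1/4}w(\xi)$, where $w''+(\xi^2+2z)w=0$. We use the following standard facts about this equation [11]. On each side, $w$ is a combination of outgoing and incoming waves

$$|\xi|^{-1/2}\exp\big[\pm i\big(\xi^2/2+z\ln(\sqrt2|\xi|)\big)\big]\,\big(1+O(\xi^{-2})\big).\tag{16}$$

These expansions may be differentiated and are uniform for bounded $z$. The outgoing coefficients are obtained from the incoming ones by the first matrix in (7) times $e^{i\arg\Gamma(1/2-i\epsilon)}$, continued to $z$.

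It follows that $|(h\partial_x)^k\psi|\le Cm^{1-2k}$. Since $J'$ and $(Jc)'$ vanish at the saddle, this gives the first two bounds in (14). For $d\le3r$, expansion of (3) gives

$$h\mathcal H\psi=-\tfrac12\big(J_0h^2\psi''+d^2\psi/J_0\big)+O(r^4m)=hz\psi+O(hrm).$$

In the overlap $r/2\le d\le3r$ we have $P=d/J_0+O(d^3)$, and both $d^4/h$ and $\xi^{-2}$ are $O(r)$. By (2), an outgoing $\psi_\ell$ therefore matches the wave (16) with coefficient $e^{-izL/2}$. An incoming one matches with coefficient $e^{izL/2+i\Phi/h}$. This produces the factor $e^{i\Theta}$.

The difference $\Delta$ between the inner and outer forms obeys $|\Delta|\le Crm$ and $|h\Delta'|\le Cr^2m$ in the overlap. Join the two forms with $\zeta(d/r)$. The additional residual is

$$[\mathcal H,\zeta]\Delta=O\big(r^{-1}\sup|h\Delta'|+hr^{-2}\sup|\Delta|\big)=O(rm),$$

which proves (14) at this saddle.

At a saddle with $p=\pi$, remove the factor $(-1)^{(x-\theta)/h}$. This gives the previous problem at energy $-z$, with incoming and outgoing waves exchanged, so the connection matrix is the inverse of the previous one at $-z$. The removal leaves phases $e^{\pm ik_2/2}$ on the right- and left-moving waves. The result is the second matrix in (7), with the same $\Theta$ and the same bounds.

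Next we construct the Green function $G_z=(\mathcal H-z)^{-1}$. Let $\Psi_1$ and $\Psi_2$ have unit amplitude incident on $x_n$ from the left and from the right, respectively. Their Wronskian

$$\mathcal W(x)=J(x+h/2)\,[\Psi_1(x+h)\Psi_2(x)-\Psi_1(x)\Psi_2(x+h)]$$

changes by $O(hrm^2)$ per site, by (3) and (14). Evaluating it at an end of $I_n$ gives

$$\mathcal W(x)=\mathcal W_0+O(rL),\qquad\mathcal W_0=2ie^{i\Phi/h}\tau .$$

Here $\tau$ is the transmission element of $W$, whose modulus is bounded above and below. For a source $x'\in I_n$ define, on $I_n$,

$$G^0(x,x')=-2h\,\Psi_1(\max(x,x'))\,\Psi_2(\min(x,x'))/\mathcal W_0 .$$

Applying $\mathcal H-z$ gives $\delta_{xx'}\mathcal W(x')/\mathcal W_0+O(hr\,m(x)m(x'))$. At the ends of $I_n$, $G^0$ is purely outgoing, with amplitudes $\gamma=O(hm(x'))$.

The matrix $e^{-izL}W$ is analytic, is bounded independently of $h$, and is unitary for real $z$. Hence, for small $h$,

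$$\|W^{\pm1}\|\le e^{-L|\eta|/2}\ \text{ for }\pm\eta>0,\qquad\|(1-W)^{-1}\|\le\frac C{L|\eta|}.\tag{17}$$

Put $\alpha=(1-W)^{-1}\gamma$. Define $\tilde G_z(\cdot,x')$ on every interval as the function $\Psi$ with incoming amplitudes taken from $\alpha$, adding $G^0$ on $I_n$. The pieces join exactly, because each arc has amplitude $W\alpha+\gamma$ on its first half and $\alpha$ on its second. The kernel is unchanged when $x$ and $x'$ are both shifted by $2\pi$.

We measure such kernels by $\|O\|_2^2=\mathrm{Tr}\,O^\dagger O=\mathrm{Tr}\,OO^\dagger$. The sums over $x$ and $x'$ each supply a factor $L$ to this square, so (14) and (17) give

$$\|\tilde G_z\|_2\le C/|\eta|,\qquad(\mathcal H-z)\tilde G_z=\Lambda+\mathcal R,\qquad\|\mathcal R\|_2\le Cr/|\eta|,$$

where $\Lambda=1+O(rL)$ is diagonal. Thus $G_z=(\tilde G_z-G_z\mathcal R)\Lambda^{-1}$. The operator norm of $G_z$ is at most $1/|\eta|$, and $L\le1/|\eta|$, so

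$$\|G_z-\tilde G_z\|_2\le Cr/\eta^2.\tag{18}$$

Away from the saddles $\tilde G_z$ is explicit. The reverse $\bar\ell$ of an arc satisfies $e^{-i\Phi/h}\psi_{\bar\ell}=\chi_\ell^*e^{-izs}$. Inserting this in $G^0$ shows that a source on arc $\ell'$ launches $\psi_{\ell'}$ downstream with amplitude $ih\chi_{\ell'}^*(x')e^{-izs'}$. Each later saddle multiplies the amplitudes by $W$. So, for $x\ne x'$ both at least $2r$ from the saddles,

$$\tilde G_z(x,x')=h\sum_{\ell,\ell'}\chi_\ell(x)\,\mathcal G_z(\ell s,\ell's')\,\chi^*_{\ell'}(x'),$$

$$\mathcal G_z=ie^{iz(s-s')}\big[\vartheta(s-s')+W(1-W)^{-1}\big]_{\ell\ell'}.\tag{19}$$

The sums run over the two arcs at $x$ and the two at $x'$, and $\vartheta$ is the step function times the unit matrix.

We can now evaluate $\mathrm{Tr}[u_iG_zu_jG_{z'}]$. By (18), replacing each $G$ by $\tilde G$ costs $O(r/(\eta\eta')^2)$. For $x\in I_n$, $x'\in I_{n'}$ and $x\ne x'$, (14) gives

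$$|(u_i\tilde G_z)(x,x')|\le Ch\,b_{nn'}\,m(x')/m(x).$$

Here $b_{nn'}$ is $\delta_{nn'}$ plus the norm of the corresponding block of $(1-W)^{-1}$. The factors $m$ cancel in the product of the two kernels. Each term of the trace is therefore at most $Ch^2b_{nn'}(z)b_{n'n}(z')$, and by (17) and Cauchy–Schwarz,

$$\sum_{n'}b_{nn'}(z)\,b_{n'n}(z')\le C/|\eta\eta'|.$$

Each of the following four steps then costs at most $Cr/|\eta\eta'|$.

1. Discard the terms with $x$ or $x'$ within $3r$ of a saddle. These involve a fraction $O(r)$ of the sites. Discard also the terms $x=x'$, using $h^2\sum m^4=O(h^{1/2})$.

2. Insert (19), and replace the operators $u_i$ by their classical values, using (15).

3. Discard the terms containing $\chi_\ell\chi^*_{\bar\ell}$ at $x$ or at $x'$. Their phase advances by $\pm2P+O(h)$ per site, and $1/(e^{2iP}-1)$ has size and total variation $O(1/r)$. The remaining factor is bounded and has variation $O(L)$, because $u_a/|\dot x|=\pm1$ and $u_b/|\dot x|=-P'$. Summation by parts gives $O(L/r)$ in place of $O(1/h)$, and $hL/r\le Cr$.

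4. In the remaining terms, replace $\sum h/|\dot x|$ by $\int ds$, with error $O(hL)$. Restore the ends of the arcs, with error of order $\int_0^{3r}x^{-2/L}dx=O(r)$.

With $\ell$ restricted to one period and an average over $\theta$ understood, we obtain

$$\begin{aligned}\mathrm{Tr}[u_iG_zu_jG_{z'}]={}&\sum_{\ell,\ell'}\iint u_i(\ell,s)\,\mathcal G_z(\ell s,\ell's')\,u_j(\ell',s')\,\mathcal G_{z'}(\ell's',\ell s)\,ds\,ds'\\&+O\big(r/(\eta\eta')^2\big).\end{aligned}\tag{20}$$

To pass to real energies we use the Helffer–Sjöstrand formula [12],

$$F(\mathcal H)=\frac1\pi\int\bar\partial\tilde F\,G_z\,d\epsilon\,d\eta,\qquad\tilde F=\zeta(2L\eta)\big(F+i\eta F'-\tfrac12\eta^2F''\big),$$

where $\bar\partial=(\partial_\epsilon+i\partial_\eta)/2$. Since $|\bar\partial\tilde F|\le CL^3\eta^2\|F\|$ and $|\eta|\le1/L$, the error in (20) integrates to the error in (8).

In the main term, $W(1-W)^{-1}$ equals $\sum_{n\ge1}W^n$ for $\eta>0$ and $-\sum_{n\le0}W^n$ for $\eta<0$. By (17) the integrated terms decay as $|n|^{-3}$, so we may apply Stokes' theorem term by term in each half plane. The step functions cancel, and $\mathcal G_z$ is replaced by $\int F(\epsilon)e^{i\epsilon(s-s')}\delta_W(\epsilon)\,d\epsilon$. The integrals over $s$ and $s'$ give $D_i$ and $D_j$. This proves (8).

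To derive the line shapes, take $F_1$ and $F_2$ to be fixed smooth functions of $y-y_F$ with compact support. The error in (8) is then $O(h^{1/3}L^{10})$. On their supports,

$$W^n=e^{2\pi iny/N}U^n+O(|n|/L),\qquad D_a=4\pi Z/N+O(1/L),$$

with $U$ evaluated at $\epsilon_F$. Now $|\bar\partial\tilde F|\le CL^3\eta^2$ on an energy interval of length $O(1/L)$. The term $(n,n')$ of (8) is therefore bounded by $CL^{-2}(1+|n|)^{-3}(1+|n'|)^{-3}$. We may take the limit termwise, uniformly for bounded $\epsilon_F$:

$$\Big(\frac{NL}{4\pi}\Big)^2dM_{aa}\simeq dM_\infty=\frac1{N^2}\sum_{n,n'}e^{2\pi i(ny+n'y')/N}\,\mathrm{tr}[ZU^nZU^{n'}]\,dy\,dy'.\tag{21}$$

Equation (5) becomes

$$\frac{\mathrm{Re}\,\sigma_{aa}}{\sigma_0}\simeq\frac N2\int\frac{f(y)-f(y')}{y'-y}\,\delta(\Omega-y'+y)\,dM_\infty.\tag{22}$$

The exponential tails of the Fermi factor do not spoil this limit. For $|\epsilon-\epsilon_F|\le1$, positivity of $M_{aa}$ and the uniformity of (21) bound $L^2M_{aa}$ on every unit square in $(y,y')$. Beyond that range the Fermi factor is $O(e^{-L|\epsilon-\epsilon_F|/C})$, while $\int(1+\epsilon^2)^{-1}dM_{aa}\le C\|G_{i/L}\|_2^2\le CL^2$.

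By Poisson summation, $M_\infty$ places the weight $|\langle y|Z|y'\rangle|^2$ wherever $e^{-2\pi iy/N}$ and $e^{-2\pi iy'/N}$ are eigenvalues of $U$. We compute these weights with one elementary fact: an eigenvector of $V\in SU(2)$ with eigenvalue $e^{-i\pi y}$ has

$$\langle\mathrm{diag}(1,-1)\rangle=-\mathrm{Im}\,V_{11}/\sin\pi y.\tag{23}$$

In case (a), let $X=e^{ik_1}$ be the shift by one period and let $Y=e^{ik_2}$. Then $XY=e^{-2\pi i/\phi}YX$. Group the four arcs into the pair entering the saddle at $p=\pi$ and the pair leaving it. On each pair $Z=\mathrm{diag}(1,-1)$, and

$$U=\begin{pmatrix}0&S_0\\S_1&0\end{pmatrix},\qquad S_0=\begin{pmatrix}TX^{-1}&-iR\\-iR&TX\end{pmatrix},\qquad S_1=\begin{pmatrix}R&iTY^{-1}\\iTY&R\end{pmatrix}.\tag{24}$$

For integer $1/\phi$, $k_1$ and $k_2$ are independent, uniformly distributed angles. The upper left elements of $S_0S_1$ and $S_1S_0$ are $RT(e^{-ik_1}+e^{\pm ik_2})$. They give the known Landau bands [6,9],

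$$\cos\pi y=g\bar c,\qquad\bar c=\tfrac12(\cos k_1+\cos k_2).$$

The state $y$ can be excited to $y'=y$, $y+2$, $-y$ or $2-y$, modulo 4. Call the four weights $p_0$, $p_2$, $p_+$ and $p_-$. They sum to one. The eigenvectors $y$ and $y+2$ have equal weight on the two pairs and differ by the sign of one pair. Together with the hermiticity of $Z$, this makes the weights the same for all four eigenvectors. Equation (23) gives

$$p_0=\frac{g^2\sin^2k_1}{4\sin^2\pi y},\qquad p_2=\frac{g^2\sin^2k_2}{4\sin^2\pi y}.$$

The $4\times4$ trace of $ZUZU^{-1}$ is $2(T^2-R^2)+2(R^2-T^2)=0$, so $p_0-p_2+(p_+-p_-)\cos\pi y=0$. Both differences are thus odd under $k_1\leftrightarrow k_2$, and average to zero at fixed $y$. Consequently

$$\frac N2\,dM_\infty=\sum_n\big[\rho_s(y)\,\delta(y'-y-2n)+\rho_b(y)\,\delta(y'+y-2n)\big]\,dy\,dy'.\tag{25}$$

Here $\rho_s+\rho_b$ is the probability density of $y$ on $(0,1)$, extended periodically, and $\rho_s$ is that density weighted by $p_0+p_2$.

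With $k_\pm=(k_1\pm k_2)/2$ we have

$$\bar c=\cos k_+\cos k_-,\qquad\sin^2k_1+\sin^2k_2=2(\cos^2k_++\cos^2k_--2\bar c^2).$$

The density of $\bar c$ is

$$\frac2{\pi^2}\int_{|\bar c|}^1\frac{dv}{\sqrt{(1-v^2)(v^2-\bar c^2)}}=\frac2{\pi^2}K(\kappa).$$

Weighting by $\cos^2k_\pm$ inserts $v^2$ and changes $K$ to $E$. Multiplying by $|d\bar c/dy|=\pi|\sin\pi y|/g$ gives the functions in (10). For the total $Q=\int_0^1\rho_s\,dy=2\langle p_0\rangle$, integration by parts gives $\langle\bar c^{2n}\sin^2k_1\rangle=2\langle\bar c^{2n+2}\rangle/(2n+1)$. Therefore

$$Q=\sum_{n\ge1}\frac{g^{2n}}{2n-1}\bigg[4^{-n}\binom{2n}n\bigg]^2=1-\frac2\pi E(g).$$

In case (b), $U=S_0$ at every flux, and $\cos\pi y=T\cos k_1$. The density of $y$ is $|\sin\pi y|/\sqrt{T^2-\cos^2\pi y}$. By (23), the diagonal weight is $T^2\sin^2k_1/\sin^2\pi y$, which leaves $R^2/\sin^2\pi y$ for the off-diagonal weight. This is (25) with the functions (11), and $1-Q=\langle R^2/(1-T^2\cos^2k_1)\rangle=R$.

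Substituting (25) in (22) proves (9), since periodicity gives $\int\rho_s(y)[f(y)-f(y+2n)]\,dy=2nQ$. At zero temperature and away from $\Omega=0$, the Fermi factor is bounded and jumps only on the lines $y=y_F$ and $y'=y_F$. These carry no weight in (25), so the result follows by bounding the factor between smooth functions.

It remains to prove (13). In (21) and (22), the integral over $y$ multiplies each term by the Fourier transform of $-f'$ at frequency $\pi(n+n')/2$. As $\beta\hbar\omega_c\to0$ this is exponentially small unless $n+n'=0$, while the test function in $\Omega$ makes the other sum converge uniformly. What remains is the stated series, with $C_n=\frac14\mathrm{tr}[ZU^nZU^{-n}]$.

The matrix $U^4$ has the unitary blocks $(S_0S_1)^2$ and $(S_1S_0)^2$. For either block $V$, unitarity gives $\frac12\mathrm{tr}[ZVZV^\dagger]=2\langle V_{11}^\dagger V_{11}\rangle-1$, where $\langle X^nY^{n'}\rangle$ vanishes unless $n=n'=0$. For the first block,

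$$V_{11}=R^2T^2\big(X^{-2}+Y^2+X^{-1}Y+YX^{-1}+X^{-1}Y^{-1}+XY\big)-T^4X^{-1}Y^{-1}XY-R^4,$$

so that

$$\langle V_{11}^\dagger V_{11}\rangle=T^8+R^8+R^4T^4\,[6+4\cos(2\pi/\phi)].$$

The second block follows from $X\to Y$, $Y\to X^{-1}$, and gives the same value. With $2RT=g$ and $R^2+T^2=1$, we find $C_4=(1-g^2)^2+\frac12g^4\cos(2\pi/\phi)$, which is (13).

The half-filled nearest-neighbour square lattice provides an independent check. At $\phi=1/q$ it has $\Phi=\pi^2/2$ and $y_F=q/2$. For even $q$ and zero temperature, (9) gives $\mathrm{Re}\,\sigma_{aa}\to\pi\sigma_0/8=qe^2/16\hbar$ as $\Omega\to0$. This system is known to have $q$ Dirac points at the Fermi energy [13], and each contributes $e^2/16\hbar$ [14]. In case (b), the total $Q=1-R$ agrees with the known mean square velocity of the quantum walk $S_0$ [15].

These results apply to independent electrons in a clean band with fixed transfer integrals, so they do not describe the crossover $t_b\to t_a$. The closed forms neglect terms formally of order $1/L$, which (8) retains. As an indication of scale, a square superlattice with a period of 10 nm and $t_a=t_b=10$ meV has $\phi=1/50$ at about 0.8 T, where $\omega_c/2\pi\approx230$ GHz. In a sample whose scattering rate is well below $\omega_c$, gating from closed orbits onto the singularity should broaden the fundamental resonance and switch on a narrow line at $2\omega_c$.

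**References**

[1] A. Ardavan, S. J. Blundell and J. Singleton, *Magneto-optics of organic crystalline field effect transistors*, ISCOM 2001, arXiv:cond-mat/0110280.

[2] F. K. de Vries *et al.*, arXiv:2303.06403.

[3] A. V. Maharaj *et al.*, arXiv:1611.03875; E. K. Kokkinis, G. Goldstein, D. Efremov and J. J. Betouras, arXiv:2111.09520.

[4] M. Ya. Azbel, Sov. Phys. JETP **12**, 891 (1961); **19**, 634 (1964).

[5] A. B. Pippard, Proc. R. Soc. A **270**, 1 (1962).

[6] M. Wilkinson, Proc. R. Soc. A **391**, 305 (1984); G. I. Watson, J. Phys. A **24**, 4999 (1991); K. Pankrashkin, arXiv:math-ph/0401049; V. M. Gvozdikov and M. Taut, Phys. Rev. B **75**, 155436 (2007); A. Alexandradinata and L. Glazman, Phys. Rev. B **97**, 144422 (2018).

[7] B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **39** (1989).

[8] W. G. Chambers, Phys. Rev. **165**, 799 (1968); J. Phys. F **3**, 1216 (1973); M. I. Kaganov and A. A. Slutskin, Phys. Rep. **98**, 189 (1983).

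[9] V. A. Zakharov, A. M. Bozkurt, A. R. Akhmerov and D. O. Oriekhov, arXiv:2303.07447.

[10] M. Takahashi, Y. Hatsugai and M. Kohmoto, arXiv:cond-mat/9504102; M. Koshino, arXiv:1605.08282.

[11] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, ch. 19.

[12] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge, 1995), ch. 2.

[13] X. G. Wen and A. Zee, Nucl. Phys. B **316**, 641 (1989); M. Kohmoto, Phys. Rev. B **39**, 11943 (1989).

[14] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B **50**, 7526 (1994).

[15] N. Konno, Quantum Inf. Process. **1**, 345 (2002).
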